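\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.in},centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Anomalous fronts in coupled Fisher-KPP equations with weak feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two Fisher-KPP equations coupled in one direction, the linearization predicts anomalously fast invasion in two parameter regions. Holzer proved that the prediction fails in one of them, where he called the underlying double root irrelevant. We add a reverse coupling of strength $\e$ and study the limit $\e\to0$, $t\to\infty$, with no relation imposed between $\e$ and $t$. In both regions we determine the profile of the anomalous front and its position up to $o(1)$. The position is given by one formula involving the Bessel function $I_1$. It describes how a front without logarithmic delay acquires Bramson's delay on the time scale $\e^{-1/2}$. We also prove that the irrelevant double root takes over the invasion at a time proportional to $\log(1/\e)$, and we find the sharp constant. The coupled system need not obey a comparison principle.
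\end{abstract}

\section{Introduction}
This article concerns invasion fronts in the system
\begin{equation}\label{eq:main}
\begin{aligned}
u_t&=du_{xx}+\alpha(u-u^2)+\beta v(1-u),\\
v_t&=v_{xx}+(v-v^2)+\e g(u,v),
\end{aligned}
\end{equation}
with $d,\alpha,\beta>0$ fixed and $\e\ge0$ small. The feedback $g$ is Lipschitz on $[0,1]\times[0,2]$ and satisfies
\begin{equation}\label{eq:g}
0\le g(u,v)\le u,\qquad u-g(u,v)\le C_g\,u(u+v).
\end{equation}
Examples are $g=u$, $g=u(1-v)_+$, and the non-cooperative term $g=u(1-u)$ proposed in the last section of \cite{H14}. The initial data take values in $[0,1]$, do not depend on $\e$, and equal $\mathbf 1_{x<0}$ outside a compact set. Our question is where the front of $u$ is located when $t$ is large and $\e$ is small.

Suppose first that $\e=0$. In isolation, the faster of the two components spreads with speed $\bar s=\max\{2,2\sqrt{d\alpha}\}$. Holzer \cite{H14} showed that when
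\begin{equation}\label{eq:lobes}
\alpha>2-d\qquad\text{and}\qquad\alpha(2d-1)<d,
\end{equation}
a double root of the dispersion relation raises the linear spreading speed to
\[
s_0=\theta_0+\frac1{\theta_0}>\bar s,\qquad \theta_0=\sqrt{\frac{\alpha-1}{1-d}} .
\]
Speeds of this kind were named anomalous in \cite{WLL}. We assume (\ref{eq:lobes}) throughout. This region consists of two lobes, one with $d<1$ and one with $d>1$. The main nonlinear result of \cite{H14} is that the double root is \emph{irrelevant} for $d>1$, in that $u$ spreads no faster than $\bar s$.

For $d<1$ the root is \emph{relevant}: $u$ spreads with speed $s_0$, see \cite{H16,FP}, and \cite{Big} for branching random walks. Using branching Brownian motion, Belloum and Mallein \cite{BM} located this front at $s_0t+\mathrm{const}+o(1)$, with no logarithmic delay. The boundaries of the phase diagram were treated in \cite{Bel,MR1}, and cascades of identical equations in \cite{Sta}. Ma and Ren \cite{MR2} interpolated between the resulting logarithmic corrections by letting $(d,\alpha)$ depend on the time horizon. In all of these works the coupling acts in one direction only.

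The picture changes for fixed $\e>0$. The linearization is then irreducible, and KPP systems of this type spread at the linear speed $s_\e$, see \cite{Gir}. Bramson's delay \cite{Bra}, with coefficient $3/2$, has been established for classes of systems in \cite{Av,HRS}. It is observed in \cite{H14} that for small $\e>0$ the speed is close to $s_0$ in \emph{both} lobes. This limit of speeds is studied in \cite{HS,AHS}, and for models with mutation in \cite{EC,MBC}. The limits $\e\to0$ and $t\to\infty$ therefore do not commute. They disagree at order $\log t$ when $d<1$ and at order $t$ when $d>1$.

We resolve the joint limit. Let $\theta_\e$ be the decay rate associated with $s_\e$, and define
\begin{equation}\label{eq:m}
m_\e(t)=s_\e t+\frac1{\theta_\e}\log\Big[A\,B\big(\kappa\sqrt{\beta\e}\;t\big)\Big],\qquad B(Z)=\frac{2e^{-Z}I_1(Z)}{Z},
\end{equation}
where $I_1$ is the modified Bessel function, $B(0)=1$, and
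\begin{equation}\label{eq:A}
\kappa=\frac{\sqrt{(\alpha+d-2)(\alpha+d-2\alpha d)}}{(1-d)(\alpha-1)},\qquad
A=\frac{M}{2|1-d|\theta_0}\times\begin{cases}\beta,&d<1,\\ \e,&d>1.\end{cases}
\end{equation}
The initial data enter only through $M$, an exponential moment of the solution with $\e=0$ that is defined in (\ref{eq:M}). For $d<1$, Theorem~\ref{thm:rel} states that $u$ converges uniformly to a traveling front centered at $m_\e(t)$, however $(\e,t)$ tends to $(0,\infty)$. For $d>1$, Theorem~\ref{thm:irr} describes the solution for all $t\ge0$. The component $u$ does not feel the feedback until the time
\begin{equation}\label{eq:T}
T_\e=\frac{\log(1/\e)}{\theta_0(s_0-\bar s)},
\end{equation}
and from then on it is a traveling front centered at $m_\e(t)$. This is the sharp lifetime of the irrelevance theorem of \cite{H14} under feedback. The case $\e=0$ of Theorem~\ref{thm:rel} is the front asymptotics of \cite{BM}. To our knowledge, the formula (\ref{eq:m}), the time (\ref{eq:T}) and the uniformity in $(\e,t)$ are new.

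As in \cite{HNRR,NRR}, we treat the nonlinearity as an absorbing boundary. The difficulty here is that the diffusive approximation used in those papers only becomes valid at times much larger than $\e^{-1/2}$. Before that, the leading edge obeys a hyperbolic system of telegraph type \cite{Kac}, and the two regimes must be joined by estimates that are uniform in $\e$.

Section~\ref{sec:linear} treats the linearized system. In section~\ref{sec:nonlinear} we define $M$ and the front profiles and state the theorems. Section~\ref{sec:edge} describes the leading edge of the nonlinear solution, and section~\ref{sec:conv} completes the proofs. Section~\ref{sec:disc} lists some remaining questions.

\section{Spreading in the linearized system}\label{sec:linear}
Positive constants $C,c$ may depend on $d,\alpha,\beta,g$ and the initial data, but not on $\e,t,x$. Unless stated otherwise, $\e$ is positive and sufficiently small. We write $L=\log(1/\e)$. Convolution in space is denoted by $*$, and convolution over $[0,t]\times\R$ by $\star$.

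\paragraph{Preliminaries -- the linear spreading speed}
To treat both lobes together, we give the index $1$ to the component that diffuses more slowly:
\[
\begin{array}{c|cccc}
&(u_1,u_2)&(d_1,d_2)&(r_1,r_2)&(\mu_1,\mu_2)\\\hline
d<1&(u,v)&(d,1)&(\alpha,1)&(\beta,\e)\\
d>1&(v,u)&(1,d)&(1,\alpha)&(\e,\beta)
\end{array}
\]
The linearization at zero is $\partial_tu_i=d_i\partial_x^2u_i+r_iu_i+\mu_iu_{3-i}$. With $\sigma_i(\theta)=d_i\theta+r_i/\theta$, condition (\ref{eq:lobes}) gives
\begin{equation}\label{eq:cross}
\sigma_1(\theta_0)=\sigma_2(\theta_0)=s_0,\qquad \sqrt{r_2/d_2}<\theta_0<\sqrt{r_1/d_1}.
\end{equation}
The positive mode with decay $e^{-\theta x}$ has growth rate $\Lambda(\theta)$, the larger root of
\begin{equation}\label{eq:disp}
(\Lambda-d_1\theta^2-r_1)(\Lambda-d_2\theta^2-r_2)=\beta\e .
\end{equation}
Its speed $\Lambda/\theta$ is the maximum of $e_1^2\sigma_1+e_2^2\sigma_2+2e_1e_2\sqrt{\beta\e}/\theta$ over nonnegative unit vectors $e$. It is therefore strictly convex, and attains its minimum $s_\e$ at a unique point $\theta_\e$. As $\e\to0$ it converges locally uniformly to $\max\{\sigma_1,\sigma_2\}$, so that $(\theta_\e,s_\e)\to(\theta_0,s_0)$ by (\ref{eq:cross}).

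From now on $\theta=\theta_\e$ and $s=s_\e$. Put
\[
b_1=s-2d_1\theta,\qquad b_2=2d_2\theta-s,\qquad k=\sqrt{\frac{\beta\e}{b_1b_2}},\qquad \omega=\frac{2b_1^0b_2^0}{b_1^0+b_2^0},
\]
where $b_i^0$ is the value of $b_i$ at $\e=0$. By (\ref{eq:cross}) we have $b_i^0>0$, so $k$ is of order $\sqrt\e$. Substitution shows that $b_1^0+b_2^0=2|1-d|\theta_0$ and $\kappa=2\sqrt{b_1^0b_2^0}/(b_1^0+b_2^0)$.

Differentiate (\ref{eq:disp}) and use $\Lambda=s\theta$ and $\Lambda'=s$. The two factors in (\ref{eq:disp}) are then seen to be in the ratio $b_1:b_2$, and hence
\begin{equation}\label{eq:rates}
s\theta-d_i\theta^2-r_i=kb_i,\qquad i=1,2.
\end{equation}
Subtracting these identities gives $\theta-\theta_0=O(k)$, and then $s-s_0=O(k)$. Expanding them to first order gives $\theta_0(s-s_0)=\omega k+O(k^2)$. Thus
\begin{equation}\label{eq:exp}
\theta_\e=\theta_0+O(\sqrt\e),\qquad s_\e=s_0+\theta_0^{-1}\kappa\sqrt{\beta\e}+O(\e),\qquad \kappa\sqrt{\beta\e}=(\omega+O(k))k.
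\end{equation}
We use the coordinate $\xi=x-st$ and the slow variables
\[
\tau=kt,\qquad y=k\xi,\qquad p=\frac{b_1^0(b_2^0\tau-y)}{b_1^0+b_2^0},\qquad q=\frac{b_2^0(b_1^0\tau+y)}{b_1^0+b_2^0}.
\]
Note that $q-p=y$ and $dp\,dq=\frac\omega2\,d\tau\,dy$. Functions keep their names when the variables are changed.

\paragraph{The Green's function of the coupling}
By (\ref{eq:rates}), the weight $e^{\theta\xi}$ turns the diagonal part of the linearization into
\[
\cL_1=d_1\partial_\xi^2+b_1\partial_\xi-kb_1,\qquad \cL_2=d_2\partial_\xi^2-b_2\partial_\xi-kb_2 .
\]
The fundamental solution of $\partial_t-\cL_i$ is $\Gamma_i=e^{-kb_it}G_i$. Here $G_i(t,\cdot)$ is the Gaussian density with variance $2d_it$, and with mean $-b_1t$ for $i=1$ and $b_2t$ for $i=2$. The response of the first component to the second is $K=\Gamma_1\star\Gamma_2$. Let
\[
J(\tau,y)=e^{-p-q}\,\mathbf 1_{p>0,\,q>0}.
\]

\begin{lem}\label{lem:K}
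We have $0\le K\le Ce^{-c(\tau+|y|)}$. Moreover, as $\e\to0$:
\begin{itemize}
\item[(i)] if $(kt,k\xi)\to(\tau,y)$ with $\tau>0$ and $pq\ne0$, then $(b_1+b_2)K\to J(\tau,y)$;
\item[(ii)] if $t\to\infty$, $kt\to0$, and $\xi/t$ stays in a compact subset of $(-b_1^0,b_2^0)$, then $(b_1+b_2)K\to1$.
\end{itemize}
\end{lem}
\begin{proof}
Let $K^\circ=G_1\star G_2$. Integrating $\frac{d}{dr}[G_1(t-r)*G_2(r)]$ over $[0,t]$ gives
\[
G_2-G_1=(d_2-d_1)K^\circ_{\xi\xi}-(b_1+b_2)K^\circ_\xi .
\]
Since $b_1+b_2=2\theta(d_2-d_1)$, it follows that
\begin{equation}\label{eq:K0}
(b_1+b_2)K^\circ(t,\xi)=\int_0^\infty2\theta e^{-2\theta h}\,(\Phi_1-\Phi_2)(t,\xi+h)\,dh,
\end{equation}
where $\Phi_i$ is the distribution function of $G_i$. This proves (ii), because $K/K^\circ\to1$ when $kt\to0$.

For $0<\lambda\le\theta$, the Gaussian tail bounds give $\Phi_1-\Phi_2\le e^{-\lambda|\xi|+C\lambda t}$. Also $K\le e^{-k\min(b_1,b_2)t}K^\circ$. Taking for $\lambda$ a small multiple of $k$ yields the upper bound.

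In case (i), (\ref{eq:K0}) tends to $\mathbf 1_{p>0,\,q>0}$. The kernel $K$ is obtained by inserting the factor $e^{-kb_1(t-r)-kb_2r}$ into the integral defining $K^\circ$. The Gaussian $G_1(t-r)*G_2(r)$ has mean $b_2r-b_1(t-r)$ and variance of order $1/k$. Hence, for any $\delta>0$, the times with $|kb_2r-q|>\delta$ contribute $O(e^{-c_\delta/k})$. At the remaining times the inserted factor is $e^{-p-q+O(\delta)}$.
\end{proof}

\paragraph{A transport system with absorption}
We will show that in the slow variables the leading edge is governed by
\[
\partial_\tau w_1=b_1^0(\partial_yw_1+w_2-w_1),\qquad \partial_\tau w_2=b_2^0(-\partial_yw_2+w_1-w_2),\qquad y>0,
\]
with $w_2=0$ at $y=0$ and an initial point mass in $w_2$. The point mass travels along $y=b_2^0\tau$. The rest of the solution is explicit. With $Z=2\sqrt{pq}$, define
\begin{equation}\label{eq:w}
w_1=e^{-(\sqrt q-\sqrt p)^2}\Big(B(Z)+\frac yq\,e^{-Z}I_2(Z)\Big),\qquad w_2=e^{-(\sqrt q-\sqrt p)^2}\,yB(Z)
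\end{equation}
for $0\le y<b_2^0\tau$, and $w=(w_1,w_2)=0$ elsewhere. In particular $w_1(\tau,0)=B(\omega\tau)$. From the representation $B(Z)=\frac2\pi\int_{-1}^1e^{-Z(1-h)}\sqrt{1-h^2}\,dh$ we have $0<B\le1$ and $|B'|\le2B$. Since $e^{-Z}I_n(Z)\sim(2\pi Z)^{-1/2}$,
\[
B(\omega\tau)\sim c_*\tau^{-3/2}\quad\text{as }\tau\to\infty,\qquad c_*=\sqrt{2/\pi}\;\omega^{-3/2}.
\]

\begin{lem}\label{lem:w}
For $y\ge0$, and with $\star$ taken in the variables $(\tau,y)$,
\begin{equation}\label{eq:volterra}
w_1=J+\frac\omega2\,J\star w_1,\qquad w_2(\tau,y)=\int_0^\tau b_2^0e^{-b_2^0\tau'}w_1(\tau-\tau',y-b_2^0\tau')\,d\tau'.
\end{equation}
Furthermore,
\begin{equation}\label{eq:wlong}
\lim_{\tau\to\infty}\ \sup_{y\ge0}\ \frac{e^{y/\sqrt\tau}}{1+y}\,\Big|\tau^{3/2}w(\tau,y)-c_*e^{-y^2/(2\omega\tau)}(1+y,\,y)\Big|=0 .
\end{equation}
\end{lem}
\begin{proof}
Let $F_n=(p/q)^{n/2}I_n(Z)=\sum_j p^{j+n}q^j/((j+n)!\,j!)$. Then $\partial_pF_n=F_{n-1}$ and $\partial_qF_n=F_{n+1}$. The identity $I_0-I_2=2I_1/Z$ shows that $\hat w_i=e^{p+q}w_i$ is given by $\hat w_1=F_0-F_2$ and $\hat w_2=F_{-1}-F_1$ for $0<p\le q$. Therefore
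\[
\hat w_1(p,q)=1+\int_0^p\hat w_2(p',q)\,dp',\qquad \hat w_2(p,q)=\int_p^q\hat w_1(p,q')\,dq',
\]
which is (\ref{eq:volterra}). For $p\le0$ all terms in (\ref{eq:volterra}) vanish.

If $y/\sqrt\tau$ is bounded, then $p\sim q\sim\omega\tau/2$ and $(\sqrt q-\sqrt p)^2=y^2/(2\omega\tau)+o(1)$. In this range (\ref{eq:wlong}) follows from the asymptotics of $I_n$. For the remaining range it suffices to show $w_i\le C(1+y)\tau^{-3/2}e^{-cy^2/\tau}$ for $\tau\ge1$. We always have $(\sqrt q-\sqrt p)^2\ge cy^2/\tau$. If $y\le b_2^0\tau/2$, the bound follows because $Z\ge c\tau$. Otherwise the Gaussian factor absorbs any power of $\tau$.
\end{proof}

\section{Front positions in the nonlinear system}\label{sec:nonlinear}
Let $(u^0,v^0)$ be the solution of (\ref{eq:main}) with $\e=0$ and the same initial data. Comparison for each equation separately gives
\[
0\le v^0\le v\le1+\e,\qquad 0\le u^0\le u\le1 .
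\]

\paragraph{The scalar equation and traveling fronts}
Fix once and for all a number $0<\lambda<\min\{\theta_0/2,\,b_1^0/d_1\}$. We use two classical facts about $\phi_t=d_i\phi_{xx}+r_i\phi(1-\phi)$, see \cite{AW,Bra}. First, solutions with initial data of our type tend to $1$ uniformly on $x\le\sigma t$, for every $\sigma<2\sqrt{d_ir_i}$. Second, there is a strictly decreasing front $Q$ with
\[
d_1Q''+s_0Q'+r_1Q(1-Q)=0,\qquad Q(-\infty)=1,\qquad Q(\zeta)=e^{-\theta_0\zeta}+O(e^{-(\theta_0+\lambda)\zeta}).
\]
For $d<1$ we set $U=Q$. For $d>1$ we put $\theta'=\sqrt{\alpha/d}<\theta_0$ and let $U$ solve
\begin{equation}\label{eq:U}
dU''+s_0U'+(\alpha U+\beta Q)(1-U)=0,\qquad 0\le U\le\min\{1,Ce^{-\theta'\zeta}\}.
\end{equation}
Since $s_0>2\sqrt{d\alpha}$, the upper bound in (\ref{eq:U}) is a super-solution for large $C$. Monotone iteration from zero then produces a solution. It is nonincreasing because $Q$ is, so $U(-\infty)=1$, and $U'<0$ by the strong maximum principle. Uniqueness is part of the next lemma.

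\begin{lem}\label{lem:liouville}
Let $0\le\phi\le1$ be defined for all $(t,x)\in\R^2$, and write $\zeta=x-s_0t$.
\begin{itemize}
\item[(i)] If $\phi_t=d_1\phi_{xx}+r_1\phi(1-\phi)$ and $|\phi-e^{-\theta_0\zeta}|\le Ce^{-(\theta_0+\lambda)\zeta}$, then $\phi=Q(\zeta)$.
\item[(ii)] If $d>1$, $\phi_t=d\phi_{xx}+(\alpha\phi+\beta Q(\zeta))(1-\phi)$ and $\phi\le Ce^{-\theta'\zeta}$, then $\phi=U(\zeta)$.
\end{itemize}
\end{lem}
\begin{proof}
In (i), $\phi-Q$ solves a linear equation whose zeroth order coefficient is at most $r_1$. Comparison from time $t-T$ gives $|\phi-Q|\le Ce^{-(\theta_0+\lambda)\zeta-\lambda(b_1^0-d_1\lambda)T}$. In (ii), the same argument gives $|\phi-U|\le Ce^{-\theta'\zeta-\theta'(s_0-2\sqrt{d\alpha})T}$. Let $T\to\infty$.
\end{proof}

\paragraph{The system without feedback}
Set $(\rho_1,\rho_2)=(0,v^0)$ if $d<1$, and $(\rho_1,\rho_2)=(v^0,u^0)$ if $d>1$. In both cases
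\[
\partial_t\rho_2=d_2\partial_x^2\rho_2+r_2\rho_2+f,\qquad f=-r_2\rho_2^2+\beta\rho_1(1-\rho_2).
\]
The upper bounds below use exponential super-solutions, as in \cite{H14}.

\begin{lem}\label{lem:M}
There is $\gamma\in(\theta_0/2,\theta_0)$ such that for all small $\e\ge0$
\begin{equation}\label{eq:rho}
\rho_1+\rho_2\le Ce^{-\gamma\xi-ct},\qquad e^{\theta\xi}(\rho_1+|f|)\le Ce^{-c(t+|\xi|)} .
\end{equation}
The limit
\begin{equation}\label{eq:M}
M=\lim_{t\to\infty}\int_\R e^{\theta_0(x-s_0t)}\rho_2(t,x)\,dx
\end{equation}
exists, and $0<M<\infty$.
\end{lem}
\begin{proof}
Choose $\max\{\theta_0/2,\sqrt{r_2/d_2}\}<\gamma<\theta_0$, and then $\max\{2,\sigma_2(\gamma)\}<\sigma<s_0$. If $d>1$, then $\theta_0<1$ and $\rho_1\le\min\{1,Ce^{-(x-\sigma t)}\}\le Ce^{-\gamma(x-\sigma t)}$. In both lobes, a large multiple of $e^{-\gamma(x-\sigma t)}$ is therefore a super-solution for $\rho_2$. This gives the first bound. It also gives $\rho_1+|f|\le C\min\{1,e^{-\gamma'(x-\sigma t)}\}$ for some $\gamma'>\theta_0$, and the second bound follows.

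Now take $\e=0$ and $\phi=e^{\theta_0\xi}\rho_2$. Then $\phi_t=d_2\phi_{\xi\xi}-b_2^0\phi_\xi+e^{\theta_0\xi}f$, so the limit exists and equals $\int\phi(0,\xi)\,d\xi+\iint e^{\theta_0\xi}f\,d\xi\,dt$. On $\xi>0$ we have $e^{\theta_0\xi}f\ge-Ce^{-ct}\phi$. With $\psi=1-e^{-b_2^0\xi/d_2}$, integration by parts gives
\[
\frac d{dt}\int_0^\infty\phi\psi\,d\xi\ \ge\ b_2^0\phi(t,0)-Ce^{-ct}\int_0^\infty\phi\psi\,d\xi .
\]
The integral is positive at $t=1$, so it stays bounded away from zero. Hence $M>0$.
\end{proof}

For $d>1$ we also need the spreading properties
\begin{equation}\label{eq:spread}
\lim_{R\to\infty}\ \inf_{t\ge0,\ x\le\sigma t-R}u^0=1\quad(\sigma<\bar s),\qquad\quad u^0+v^0\le C_\sigma e^{-\theta'(x-\sigma t)}\quad(\sigma>\bar s).
\end{equation}
The second is the irrelevance theorem of \cite{H14}, and follows from the super-solution above with $\theta'$ in place of $\gamma$. For $\sigma<2$ the first holds with $v^0$ in place of $u^0$, by scalar spreading and because $v^0(t,-\infty)=1$ locally uniformly in $t$. It then holds for $u^0$, since $1-u^0$ is a sub-solution of $\phi_t=d\phi_{xx}-\beta v^0\phi$ and $v^0\ge1/2$ on arbitrarily large neighborhoods of the points concerned. For $\sigma<2\sqrt{d\alpha}$ it follows by dropping the coupling term.

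\paragraph{Spreading with feedback}
The following informal picture explains the results. In the weighted frame, $\rho_2$ is a pulse of mass $M$ that moves to the right with speed $b_2$. It produces the first component at rate $\mu_1$, and that component drifts to the left with speed $b_1$. This creates a plateau of height $A=\mu_1M/(b_1^0+b_2^0)$, which fixes the position of the front.
\begin{itemize}
\item \textbf{Relevant double roots.} For $d<1$ the pulse consists of $v$ and the plateau has height of order one. The anomalous front appears immediately.
\item \textbf{Irrelevant double roots.} For $d>1$ the pulse consists of $u$ and the plateau has height of order $\e$. The anomalous front is displaced backwards by $L/\theta_0$, and needs the time $T_\e$ to overtake the front of $u^0$.
\end{itemize}
At times of order $1/k$, exchange between the components and absorption behind the front multiply the height by $w_1(\tau,0)=B(\omega\tau)$. We now state the results, with $m_\e$ defined by (\ref{eq:m}), (\ref{eq:A}) and (\ref{eq:M}).

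\begin{thm}\label{thm:rel}
Assume (\ref{eq:g}), (\ref{eq:lobes}) and $d<1$. For every $\delta>0$ there are $\e_1,t_1>0$ such that
\[
\sup_{x\in\R}\big|u(t,x)-U(x-m_\e(t))\big|\le\delta\qquad\text{for all }0\le\e\le\e_1\text{ and all }t\ge t_1 .
\]
\end{thm}

\begin{thm}\label{thm:irr}
Assume (\ref{eq:g}), (\ref{eq:lobes}) and $d>1$. As $\e\to0^+$, uniformly in $t\ge0$ and $x\in\R$,
\begin{equation}\label{eq:sandwich}
\max\big\{u^0,\,U(x-m_\e(t))\big\}-o(1)\ \le\ u\ \le\ u^0+U(x-m_\e(t))+o(1).
\end{equation}
The same holds with $(v,v^0,Q)$ in place of $(u,u^0,U)$. Moreover, for every $\delta\in(0,1)$,
\begin{gather}
\sup_{t\le(1-\delta)T_\e}\ \sup_{x\in\R}\ |u-u^0|\to0,\label{eq:before}\\
\sup_{t\ge(1+\delta)T_\e}\ \sup_{x\in\R}\ \Big(|u-U(x-m_\e(t))|+|v-Q(x-m_\e(t))|\Big)\to0 .\label{eq:after}
\end{gather}
\end{thm}

\begin{remark}
Since $U$ is strictly decreasing, the invasion point $\max\{x:u(t,x)=1/2\}$ equals $m_\e(t)+U^{-1}(1/2)+o(1)$ in the ranges of Theorem~\ref{thm:rel} and (\ref{eq:after}). Let $Z=\kappa\sqrt{\beta\e}\,t$. By (\ref{eq:exp}), up to $o(1)$,
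\[
m_\e(t)=\begin{cases}
s_0t+\theta_0^{-1}\log A,& Z\to0,\\[2pt]
s_0t+\theta_0^{-1}\log\big(2AI_1(Z)/Z\big),& Z\text{ bounded},\\[2pt]
s_\e t-\frac{3}{2\theta_\e}\log t+\theta_0^{-1}\log\big(\sqrt{2/\pi}\,A\,(\kappa^2\beta\e)^{-3/4}\big),& Z\to\infty .
\end{cases}
\]
The constant accompanying Bramson's delay thus diverges as $\e\to0$. It behaves like $+3L/(4\theta_0)$ in the relevant lobe and like $-L/(4\theta_0)$ in the irrelevant lobe.
\end{remark}

\section{The leading edge of the nonlinear solution}\label{sec:edge}

\paragraph{Weighted variables}
The differences $z_i=u_i-\rho_i$ are nonnegative and satisfy
\[
\partial_tz_1=d_1\partial_x^2z_1+(r_1-V_1)z_1+\mu_1\chi_1(z_2+\rho_2),\qquad
\partial_tz_2=d_2\partial_x^2z_2+(r_2-V_2)z_2+\mu_2\chi_2z_1,
\]
with coefficients
\[
\begin{array}{c|cccc}
&V_1&\chi_1&V_2&\chi_2\\\hline
d<1&\alpha u&1-u&v+v^0&g/u\\
d>1&v+v^0&g/u&\alpha(u+u^0)+\beta v^0&1-u
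\end{array}
\]
Note that $u>0$ for $t>0$. By (\ref{eq:g}) we have $V_i\ge0$, $0\le\chi_i\le1$, and $V_i+1-\chi_i\le C(u+v)$. Define
\[
W_1=\frac{e^{\theta\xi}z_1}{A},\qquad W_2=\frac{\mu_1e^{\theta\xi}z_2}{kb_1A},\qquad P=\frac{\mu_1e^{\theta\xi}\rho_2}{A}.
\]
For fixed $\e$ these functions are bounded on bounded time intervals, by comparison with the linearization. Using (\ref{eq:rates}) and $\mu_1\mu_2=k^2b_1b_2$, we obtain
\begin{equation}\label{eq:W}
(\partial_t-\cL_1+V_1)W_1=\chi_1(kb_1W_2+P),\qquad (\partial_t-\cL_2+V_2)W_2=\chi_2kb_2W_1 .
\end{equation}
Since $ck^2\le A\le C$ and $\mu_1/A$ is constant, the bounds $z_i\le2$ and (\ref{eq:rho}) give
\begin{equation}\label{eq:trivial}
W_i\le Ck^{-2}e^{\theta\xi},\qquad u+v\le Ce^{-\gamma\xi-ct}+Ce^{-\theta\xi}(W_1+W_2).
\end{equation}

Let $H=\Gamma_1\star P$ and $E=\Gamma_1(t)*W_1(0)$. We have $W_1(0)=0$ if $d>1$, and $W_1(0)\le Ce^{-c|\xi|}$ if $d<1$. By Duhamel's formula, $P=\Gamma_2\star\nu$ and $H=K\star\nu$, where
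\[
\nu=\frac{b_1^0+b_2^0}{M}\,e^{\theta\xi}\big(\rho_2(0,\cdot)\,\delta_{t=0}+f\big).
\]
By Lemma~\ref{lem:M}, both densities in $\nu$ are bounded by $Ce^{-c(t+|\xi|)}$, and the total mass of $\nu$ tends to $b_1^0+b_2^0$. Lemma~\ref{lem:K} and dominated convergence now give
\begin{equation}\label{eq:Hlim}
H\to J\ \text{ in case (i) of Lemma~\ref{lem:K}},\qquad H\to1\ \text{ in case (ii)}.
\end{equation}
The bound on $K$, and the inequality $\Gamma_i(t)*e^{\pm ck\xi}\le e^{\pm ck\xi-ckt}$ for small $c$, give
\begin{equation}\label{eq:HPE}
H+P+E\le Ce^{-c(\tau+|y|)},\qquad E\le Ct^{-1/2}.
\end{equation}

In the slow variables, introduce the cooperative linear operator $\cM=(\cM_1,\cM_2)$,
\begin{align*}
\cM_1\phi&=\partial_\tau\phi_1-kd_1\partial_y^2\phi_1-b_1(\partial_y\phi_1+\phi_2-\phi_1),\\
\cM_2\phi&=\partial_\tau\phi_2-kd_2\partial_y^2\phi_2-b_2(-\partial_y\phi_2+\phi_1-\phi_2).
\end{align*}
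Then $\widehat W=(W_1-H,W_2)$ satisfies
\begin{equation}\label{eq:What}
\cM\widehat W=(0,b_2H)-\cN,\qquad 0\le\cN_i\le Ck^{-1}(u+v)(W_1+W_2+P),
\end{equation}
where $k\cN_1=V_1W_1+(1-\chi_1)(kb_1W_2+P)$ and $k\cN_2=V_2W_2+(1-\chi_2)kb_2W_1$. Comparison with $Ce^{C\tau}(1,1)$ and with $Ce^{C\tau-cy}(1,1)$ yields
\begin{equation}\label{eq:rough}
W_i\le Ce^{C\tau-cy_+}.
\end{equation}
By (\ref{eq:trivial}), it follows that
\begin{equation}\label{eq:uv}
u+v\le C\min\{1,e^{-\gamma\xi}\}\qquad\text{on bounded intervals of }\tau .
\end{equation}
Finally, our choice of $\lambda$ ensures that
\begin{equation}\label{eq:drift}
\int_0^\infty\Gamma_1(r)*e^{-\lambda\xi}\,dr\le\frac{e^{-\lambda\xi}}{\lambda(b_1-d_1\lambda)} .
\end{equation}

\paragraph{Times of order $\e^{-1/2}$}
We use half-relaxed limits \cite{BP}. For $\tau>0$, let $\overline w_i(\tau,y)$ and $\underline w_i(\tau,y)$ be the upper and lower limits of $W_i(\tau',y')$ as $(\e,\tau',y')\to(0,\tau,y)$.

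\begin{prop}\label{prop:finite}
We have $\overline w_i\le w_i$ for $y\ne b_2^0\tau$, and $\underline w_i\ge w_i$ for $y\ne0$. On the line $y=b_2^0\tau$ we have $\overline w_i\le Ce^{-c\tau}$.
\end{prop}
\begin{proof}
For $y<0$ all the limits vanish, by (\ref{eq:trivial}). From (\ref{eq:W}),
\[
W_2\le kb_2\,\Gamma_2\star W_1,\qquad W_1\le E+H+k^2b_1b_2\,K\star W_1 .
\]
The factor $k^2$ is the Jacobian of the slow variables. By Lemma~\ref{lem:K} and (\ref{eq:rough}) we may apply Fatou's lemma to upper limits. Together with (\ref{eq:Hlim}) and (\ref{eq:HPE}), this gives
\[
\overline w_1\le J+\tfrac\omega2J\star\overline w_1\qquad(y\ge0,\ y\ne b_2^0\tau).
\]
Subtract (\ref{eq:volterra}). Gronwall's inequality for $\sup_{y\ne b_2^0\tau}(\overline w_1-w_1)_+$ shows that $\overline w_1\le w_1$ off the line. On the line the convolution then vanishes, so $\overline w_1\le Ce^{-c\tau}$ by (\ref{eq:HPE}). In the slow variables $G_2$ concentrates on $y=b_2^0\tau$. Hence $\overline w_2$ is bounded by the second integral in (\ref{eq:volterra}) with $\overline w_1$ in place of $w_1$. This proves both claims about $\overline w_2$.

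For the lower bounds, fix $\delta>0$ and a bounded interval of $\tau$; constants may depend on both. Let $W_2^\delta=kb_2\Gamma_2\star(\mathbf 1_{y>2\delta}W_1)$. This function is bounded, and it is $O(e^{-c/k})$ on $y\le\delta$ because $G_2$ drifts to the right. On $y\ge\delta$, both $V_2$ and $1-\chi_2$ are $O(e^{-c/k})$ by (\ref{eq:uv}). Thus
\[
(\partial_t-\cL_2+V_2)(W_2-W_2^\delta)=kb_2(\chi_2-\mathbf 1_{y>2\delta})W_1-V_2W_2^\delta\ge-Ce^{-c/k},
\]
and $W_2\ge W_2^\delta-o(1)$ uniformly. Next, $k\cN_1\le Ce^{-\lambda\xi}$ by (\ref{eq:uv}). Duhamel's formula and (\ref{eq:drift}) give
\[
W_1\ge H+k^2b_1b_2\,K\star(\mathbf 1_{y>2\delta}W_1)-Ce^{-\lambda\xi}-o(1).
\]
Apply Fatou's lemma and let $\delta\to0$. We obtain $\underline w_1\ge J+\frac\omega2J\star\underline w_1$ for $y>0$, $y\neq b_2^0\tau$, and Gronwall's inequality gives $\underline w_1\ge w_1$. The bound $W_2\ge W_2^\delta-o(1)$ and (\ref{eq:volterra}) then give $\underline w_2\ge w_2$. On the line itself $w=0$, so there is nothing to prove.
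\end{proof}

\paragraph{Longer times}
For large $\tau$ we use the coordinate
\[
Y=y+\frac{3k}{2\theta}\log\tau,\qquad\text{so that}\quad e^{\theta\xi}=\tau^{-3/2}e^{\theta Y/k}.
\]
In $\cM$, the derivative $\partial_\tau$ becomes $\partial_\tau+\frac{3k}{2\theta\tau}\partial_Y$. Put $\Theta=\tau^{-3/2}e^{-Y/\sqrt\tau}$. Inequalities between vectors are meant componentwise.

For a scalar function $h(\tau,Y)$, define
\[
\cE h=(h+h_Y+a_0h_{YY},\ h),\qquad a_0=\frac{b_1+k(d_1-d_2)}{b_1+b_2},\qquad D=kd_2+b_2a_0=kd_1+b_1(1-a_0).
\]
Then $D\to\omega/2$ as $\e\to0$, and
\begin{align*}
\cM_1\cE h&=h_\tau-Dh_{YY}+(\partial_\tau-kd_1\partial_Y^2)(h_Y+a_0h_{YY})-b_1a_0h_{YYY}+\tfrac{3k}{2\theta\tau}\partial_Y(\cE h)_1,\\
\cM_2\cE h&=h_\tau-Dh_{YY}+\tfrac{3k}{2\theta\tau}h_Y .
\end{align*}
If $h=\tau^{-n}F(\eta)$ with $\eta=(Y+\mathrm{const})/\sqrt\tau$ and $\tau\ge1$, it follows that, uniformly in $\e$,
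\begin{equation}\label{eq:hilbert}
\cM_i\cE h=\tau^{-n-1}\Big(-nF-\frac\eta2F'-DF''\Big)+O\Big(\tau^{-n-3/2}(1+|\eta|)\sum_{j=1}^4|F^{(j)}|\Big).
\end{equation}
The main term vanishes for $n=1$ and $F=f_0:=\eta e^{-\eta^2/(4D)}$. Our approximate solution is $\Psi=c_*\cE[\tau^{-1}f_0(Y/\sqrt\tau)]$. For $Y\ge-1$ it satisfies
\begin{equation}\label{eq:Psi}
|\cM\Psi|\le C\tau^{-1}\Theta,\qquad \Psi=c_*\tau^{-3/2}e^{-Y^2/(4D\tau)}(1+Y,\,Y)+O\big(\tau^{-1/2}(2+Y)\Theta\big).
\end{equation}
The errors will be absorbed by a super-solution of the same size.

\begin{lem}\label{lem:S}
For every sufficiently large $\tau_0$ there is a smooth $S=(S_1,S_2)$ on $\{\tau\ge\tau_0,\ Y\ge-1\}$ such that
\begin{gather*}
|S_i|\le C(2+Y)\Theta,\qquad S_i\ge c(2+Y)\Theta\quad\text{if $\tau=\tau_0$ or $Y\le1$},\\
\cM_iS\ge c\sqrt{\tau_0}\,\tau^{-1}\Theta+c\,\tau^{-3/2}e^{-Y}.
\end{gather*}
The constants do not depend on $\tau_0$ or $\e$.
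\end{lem}
\begin{proof}
Let $f_1=\eta e^{-\eta}-Nf_0$. For a large fixed $N$ and all $\eta\ge0$,
\[
-\tfrac32f_1-\tfrac\eta2f_1'-Df_1''=\big(\tfrac12\eta^2-(2+D)\eta+2D\big)e^{-\eta}+\tfrac N2f_0\ \ge\ c(1+\eta)^2e^{-\eta}.
\]
Indeed, the first term suffices for small and for large $\eta$, and the second dominates in between. With $\eta=(Y+2)/\sqrt\tau$, set
\[
h=\tau^{-1}f_0(\eta)+\frac{\sqrt{\tau_0}}{2N}\tau^{-3/2}f_1(\eta).
\]
By (\ref{eq:hilbert}), $\cM_i\cE h\ge(c\sqrt{\tau_0}-C)\tau^{-5/2}(1+\eta)^2e^{-\eta}$. We can write $h=(Y+2)\tau^{-3/2}\varphi$, where
\[
\varphi=\Big(1-\frac12\sqrt{\frac{\tau_0}\tau}\Big)e^{-\eta^2/(4D)}+\frac1{2N}\sqrt{\frac{\tau_0}{\tau}}\,e^{-\eta}.
\]
The function $\varphi$ is positive, and it is $O(e^{-\eta})$ together with its first two $\eta$-derivatives. Also $\varphi\ge ce^{-\eta}$ if $\tau=\tau_0$ or $Y\le1$. It follows that $|\cE h|\le C(2+Y)\Theta$ and $(\cE h)_1\ge h-C\tau^{-1/2}(2+Y)\Theta$. So $\cE h$ has the first two properties when $\tau_0$ is large.

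A direct computation gives $\cM_i[-\tau^{-3/2}e^{-Y}(1,3)]\ge b_i\tau^{-3/2}e^{-Y}$. We take $S=\cE h-c_1\tau^{-3/2}e^{-Y}(1,3)$ with a small fixed $c_1>0$.
\end{proof}

\begin{prop}\label{prop:long}
For $\tau\ge1$ we have $W_i\le C(1+Y_+)\tau^{-3/2}$. As $(\e,\tau)\to(0,\infty)$,
\[
\tau^{3/2}W_1\to c_*(1+Y)\qquad\text{locally uniformly in }Y>0 .
\]
\end{prop}
\begin{proof}
Fix $\delta\in(0,1/4)$. We choose first $\tau_0$ large and then $\e$ small, both depending on $\delta$. The constants below are independent of these choices. By (\ref{eq:HPE}), $H+P\le C\tau^{-1}\Theta$ for $\tau\ge\tau_0$.

\emph{The time $\tau_0$.} We claim that at $\tau=\tau_0$
\begin{equation}\label{eq:match}
\widehat W_i-\Psi_i\le C\delta(2+Y)\Theta\quad(Y\ge-\delta),\qquad
\widehat W_i-\Psi_i\ge-C\delta(2+Y)\Theta\quad(Y\ge\delta).
\end{equation}
At this fixed time $Y-y\to0$ as $\e\to0$. On compact sets of $Y$ the claim follows from Proposition~\ref{prop:finite}, (\ref{eq:wlong}) and (\ref{eq:Psi}). Here we use that $\Psi_i\ge-c_*\delta\tau^{-3/2}$ on $[-\delta,0]$, and that the bound $Ce^{-c\tau_0}$ at $y=b_2^0\tau_0$ is much smaller than $\Theta$ there. For large $Y$ the claim follows from (\ref{eq:rough}) and the Gaussian decay of $\Psi$, once $1/\sqrt{\tau_0}$ is less than the decay rate in (\ref{eq:rough}).

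\emph{Upper bound.} On $Y=-\delta$, (\ref{eq:trivial}) gives $\widehat W_i\le Ck^{-2}e^{-\theta\delta/k}\tau^{-3/2}\le\delta\tau^{-3/2}$. For a large constant $C_1$, the function $\Psi+C_1\delta S$ therefore lies above $\widehat W$ on the parabolic boundary of $\{\tau>\tau_0,\ Y>-\delta\}$. If $\delta\sqrt{\tau_0}$ is large, then $\cM_i(\Psi+C_1\delta S)\ge b_2H$. The comparison principle for $\cM$ and (\ref{eq:What}) yield
\begin{equation}\label{eq:upper}
\widehat W\le\Psi+C_1\delta S\qquad(\tau\ge\tau_0,\ Y\ge-\delta).
\end{equation}
The first assertion follows from (\ref{eq:upper}) for one fixed $\delta$, from (\ref{eq:trivial}) for $Y\le-\delta$, and from (\ref{eq:rough}) for $\tau\le\tau_0$.

\emph{Lower bound.} Inserting the first assertion in (\ref{eq:trivial}) gives $u+v\le Ce^{-\gamma Y/k}$ for $Y\ge0$. Hence
\[
\cN_i\le Ck^{-1}e^{-\gamma Y/k}(1+Y)\tau^{-3/2}\le\delta\tau^{-3/2}e^{-Y}\qquad(Y\ge\delta).
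\]
The first component of $\Psi$ is not small at $Y=\delta$. We correct it with the boundary layer
\[
\ell=\tau^{-3/2}e^{-(Y-\delta)/\delta}\,(1,-2\delta).
\]
One computes
\[
\frac{\cM_1\ell}{\ell_1}=b_1\Big(\frac1\delta+1+2\delta\Big)-\frac3{2\tau}+O\Big(\frac k{\delta^2}\Big)>0,\qquad
\frac{\cM_2\ell}{\ell_1}\ge b_2(1-2\delta)>0 .
\]
Let $\underline W=\Psi-2c_*\ell-C_1\delta S$. If $C_1$ is a large enough constant, then $\cM\underline W\le-\cN$ on $Y\ge\delta$. On $Y=\delta$, the first component of $\Psi-2c_*\ell$ is negative and the second is at most $5c_*\delta\tau^{-3/2}$, while $\widehat W_i\ge-H\ge-\delta\tau^{-3/2}$. At $\tau=\tau_0$ we use (\ref{eq:match}) and $|\ell_2|\le C\delta\Theta$. Thus $\underline W\le\widehat W$ on the parabolic boundary, and hence for all $\tau\ge\tau_0$ and $Y\ge\delta$.

Combining this with (\ref{eq:upper}), we find $|\tau^{3/2}W_1-c_*(1+Y)|\le C_R(\delta+\tau^{-1/2})$ for $\sqrt\delta\le Y\le R$ and $\tau\ge\tau_0$. Since $\delta$ is arbitrary, the proof is complete.
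\end{proof}

\section{Convergence to the traveling front}\label{sec:conv}
Write $a(t)=B(\kappa\sqrt{\beta\e}\,t)$ and $\zeta=x-m_\e(t)$, so that $Aa\,e^{-\theta\xi}=e^{-\theta\zeta}$. By (\ref{eq:exp}) and the properties of $B$, we have $\dot a/a=O(k)$ and $\dot m_\e=s_0+O(k)$. Moreover $a/B(\omega\tau)\to1$ uniformly in $t$. It follows that $k\zeta=y+O(kL)$ for bounded $\tau$, and $k\zeta=Y+O(kL)$ for $\tau\ge1$. Note that $kL\to0$.

\paragraph{Separating the two invasions}
For $d<1$ put $\tilde z=u$. For $d>1$, regard $g(u,v)$ as a given function of $(t,x)$, and let $\tilde z,\tilde u$ solve
\[
\tilde z_t=\tilde z_{xx}+\tilde z(1-\tilde z)+\e g(u,v),\qquad \tilde u_t=d\tilde u_{xx}+(\alpha\tilde u+\beta\tilde z)(1-\tilde u)
\]
with zero initial data. The sum $v^0+\tilde z$ is a super-solution for $v$, and then $u^0+\tilde u$ is a super-solution for $u$. Scalar comparison gives
\begin{equation}\label{eq:split}
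\max\{v^0,\tilde z\}\le v\le v^0+\tilde z,\qquad \max\{u^0,\tilde u\}\le u\le u^0+\tilde u .
\end{equation}
In both lobes, $\widetilde W=e^{\theta\xi}\tilde z/A=a\,e^{\theta\zeta}\tilde z$ satisfies
\begin{equation}\label{eq:Wtilde}
(\partial_t-\cL_1)\widetilde W=\chi_1(kb_1W_2+P)-r_1\tilde z\,\widetilde W,\qquad \widetilde W(0)=W_1(0).
\end{equation}
For $\tau\le1$, this equation gives $\widetilde W\le E+H+C\tau\le C$. For $\tau$ bounded away from zero, (\ref{eq:split}) and (\ref{eq:rho}) give
\begin{equation}\label{eq:close}
0\le\widetilde W-W_1\le e^{\theta\xi}\rho_1/A\le Ck^{-2}e^{-ct}=o(a).
\end{equation}
With (\ref{eq:rough}) and Proposition~\ref{prop:long}, we conclude that for all $t\ge0$ and all $x$,
\begin{equation}\label{eq:global}
\widetilde W+W_2\le Ca(1+k\zeta_+),\qquad \tilde z\le C\min\{1,(1+\zeta_+)e^{-\theta\zeta}\},\qquad \tilde z\,\widetilde W\le Ca\,e^{-\lambda\zeta}.
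\end{equation}
For $d>1$ this implies $\tilde z\le Ce^{-\theta'\zeta}$. Since $\dot m_\e\ge2\sqrt{d\alpha}+c$, a large multiple of $e^{-\theta'\zeta}$ is then a super-solution for $\tilde u$. Hence
\begin{equation}\label{eq:utilde}
\tilde u\le Ce^{-\theta'\zeta}.
\end{equation}

\paragraph{The front profile}
Call a sequence $(\e_n,t_n)\to(0,\infty)$ \emph{admissible} if $d<1$, or if $d>1$ and $\liminf t_n/\log(1/\e_n)\ge1/(1-\theta_0)$. Bounded shifts of $t_n$ preserve admissibility.

\begin{prop}\label{prop:inner}
Along an admissible sequence, $\tilde z-Q(\zeta)\to0$ uniformly on $\zeta\ge-R$, for every $R$. If $d>1$, the same is true of $\tilde u-U(\zeta)$.
\end{prop}
\begin{proof}
We omit the index $n$. We first show that at points where $\zeta\to\zeta_\infty\in\R$,
\begin{equation}\label{eq:tail}
1-Ce^{-\lambda\zeta_\infty}\le\liminf\widetilde W/a\le\limsup\widetilde W/a\le1 .
\end{equation}
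We may assume that $kt\to\tau_\infty\in[0,\infty]$. Apply Duhamel's formula to (\ref{eq:Wtilde}) on an interval $[t-T,t]$ with $kT\le1$. On this interval $a$ changes by a bounded factor, and $\zeta-\xi$ changes by a bounded amount. By (\ref{eq:global}) and (\ref{eq:drift}), the term $-r_1\tilde z\widetilde W$ contributes between $-Ca(t)e^{-\lambda\zeta}$ and $0$. It remains to evaluate the other contributions.

Suppose that $\tau_\infty=0$, and take $T=t$. Then $a\to1$, and the other contributions are
\[
E+H+kb_1\Gamma_1\star(\chi_1W_2)-\Gamma_1\star\big((1-\chi_1)P\big).
\]
The first term is $O(t^{-1/2})$ and the third is $O(kt)$. By (\ref{eq:rho}),
\begin{equation}\label{eq:P}
P\le Ce^{(\theta-\gamma)\xi-ct}.
\end{equation}
Since $\theta/2<\gamma<\theta$, this and (\ref{eq:uv}) give $(1-\chi_1)P\le Ce^{-c(t+|\xi|)}$. The fourth term is therefore $O(t^{-1/2})$. If $d<1$, then $\xi$ is bounded. If $d>1$, then $\xi=-L/\theta_0+O(1)$, and admissibility gives
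\[
\limsup\frac{|\xi|}{t}\le\frac{1-\theta_0}{\theta_0}<\frac{1-\theta_0^2}{\theta_0}=b_1^0 .
\]
In both cases $H\to1$ by (\ref{eq:Hlim}), and (\ref{eq:tail}) follows.

Suppose now that $\tau_\infty>0$, and take $T=\delta/k$ with $\delta$ small. The source $kb_1\chi_1W_2$ contributes $O(\delta)a$, by (\ref{eq:global}). At the point considered $\xi\le C$. So by (\ref{eq:P}) the source $\chi_1P$ contributes at most $Ce^{CT-ct}$, which is $o(a)$ when $\delta$ is small compared with $\tau_\infty$.

The remaining term is $\Gamma_1(T)*\widetilde W(t-T)$. Its kernel has mass tending to $e^{-b_1^0\delta}$ and concentrates where $k\zeta=b_1^0\delta$. The tails are controlled by (\ref{eq:global}). By (\ref{eq:close}) and Propositions~\ref{prop:finite} and~\ref{prop:long}, this term divided by $a(t)$ converges to
\[
e^{-b_1^0\delta}\,\frac{w_1(\tau_\infty-\delta,\,b_1^0\delta)}{w_1(\tau_\infty,0)}\quad\text{if }\tau_\infty<\infty,\qquad
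e^{-b_1^0\delta}(1+b_1^0\delta)\quad\text{if }\tau_\infty=\infty .
\]
Both expressions tend to $1$ as $\delta\to0$. This proves (\ref{eq:tail}).

Now consider the translates $\tilde z(t_n+t,\,m_{\e_n}(t_n)+x)$. The forcing term in their equation is $e^{-\theta\zeta}\chi_1(kb_1W_2+P)/a$, which tends to zero locally uniformly by (\ref{eq:global}) and (\ref{eq:P}). By parabolic estimates, a subsequence converges locally uniformly to an entire solution $0\le\phi\le1$ of $\phi_t=d_1\phi_{xx}+r_1\phi(1-\phi)$. Apply (\ref{eq:tail}) at the times $t_n+t$, where $\zeta\to x-s_0t$. This verifies the hypothesis of Lemma~\ref{lem:liouville}(i), so $\phi=Q(x-s_0t)$.

For $d>1$, the translates of $\tilde u$ then converge to $U(x-s_0t)$, by (\ref{eq:utilde}) and Lemma~\ref{lem:liouville}(ii). The limits do not depend on the subsequence. Uniformity as $\zeta\to+\infty$ follows from (\ref{eq:global}) and (\ref{eq:utilde}).
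\end{proof}

\paragraph{The region behind the front}
We can now prove the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let $\delta$ be small and choose $R$ with $U(-R)>1-\delta/4$. By Proposition~\ref{prop:inner}, there are $\e_1,t_0$ such that $|u-U(\zeta)|\le\delta/4$ for $\zeta\ge-R$, $t\ge t_0$ and $0<\e\le\e_1$.

Since $m_\e(t_0)$ is bounded, at time $t_0$ we have $u\ge u^0\ge c_1$ on $\zeta\le-R$, for some $c_1\in(0,1/2)$ independent of $\e$. The solution of $\phi'=\alpha\phi(1-\delta/2-\phi)$ with $\phi(t_0)=c_1$ is then a sub-solution for $u$ on $\{t\ge t_0,\ \zeta\le-R\}$. Choose $t_1$ with $\phi(t_1)\ge1-\delta$. For $t\ge t_1$ and $\zeta\le-R$, both $u$ and $U$ lie in $[1-\delta,1]$. This proves the theorem for $\e>0$. The case $\e=0$ follows by letting $\e\to0$ at fixed $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Let $t_0=L/(1-\theta_0)$. For $t=O(L)$ we have $m_\e(t)=s_0t-L/\theta_0+O(1)$. Since $s_0-2=(1-\theta_0)^2/\theta_0$, it follows that $m_\e(t)\le2t-L+C$ for $t\le t_0$.

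Consider first $t\le t_0$. On $x\le2t-L/2$, both $u^0$ and $v^0$ tend to $1$ uniformly, by (\ref{eq:spread}) and its analogue for $v^0$. On $x\ge2t-L/2$ we have $\zeta\ge L/2-C$, so $\tilde u,\tilde z,U,Q$ tend to $0$ uniformly. In view of (\ref{eq:split}), (\ref{eq:sandwich}) and its analogue for $v$ hold in both regions.

Now let $t\ge t_0$. On $\zeta\ge-R$ the same inequalities follow from (\ref{eq:split}) and Proposition~\ref{prop:inner}. On the parabolic boundary of $\{t>t_0,\ \zeta<-R\}$ we have shown that $u\ge U(-R)-o(1)$ and $v\ge Q(-R)-o(1)$. Constants in $[0,1]$ are sub-solutions of each equation, so these bounds hold inside as well. Since $u\le1$, $v\le1+\e$ and $R$ is arbitrary, (\ref{eq:sandwich}) and its analogue are proved.

If $t\le(1-\delta)T_\e$, then $m_\e(t)\le\bar st-\delta L/\theta_0+C$. To the left of $\bar st-\delta L/(2\theta_0)$ we have $u^0\to1$ by (\ref{eq:spread}). To the right of this point $U(\zeta)\to0$. This gives (\ref{eq:before}).

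If $t\ge(1+\delta)T_\e$, then $m_\e(t)\ge(s_0-Ck)t-L/\theta_0-C\ge(\bar s+2c_\delta)t$ for some $c_\delta>0$. To the left of $(\bar s+c_\delta)t$ we have $U(\zeta),Q(\zeta)\to1$. To the right, $u^0,v^0\to0$ by (\ref{eq:spread}). This gives (\ref{eq:after}).
\end{proof}

\section{Discussion}\label{sec:disc}
With feedback, relevant and irrelevant double roots lead to the same law (\ref{eq:m}) for the front position. They differ in the factor $\beta$ or $\e$ in $A$, which records whether the coupling from the faster to the slower diffuser is the strong one or the weak one. At $\e=0$ and $d>1$ this factor vanishes and the anomalous front recedes to $-\infty$, in agreement with \cite{H14}.

Several questions remain. Our errors vanish in the joint limit, but the proof gives no rate. For fixed small $\e>0$ it keeps the solution near one profile for all large times, without proving convergence to an exact traveling front of (\ref{eq:main}). For $d<1$ we have not located the trailing front of $v$. Finally, on the boundary of the region (\ref{eq:lobes}) one of the drifts $b_i^0$ vanishes, and we expect a different time scale and a different crossover function there.

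\end{document}
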